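\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbin{\boxplus\boxplus}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathscr{P}_{\mathbb{R}^2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Superconvergence in bi-free limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak convergence in the bi-free limit theorem of Hasebe, Huang and Wang is shown to be a convergence of densities whenever the limit law is not carried by a line. Away from at most two exceptional lines, the row sums of an arbitrary infinitesimal array eventually have uniformly bounded densities, which converge in $L^p$ for all $1\le p<\infty$. Where both marginal densities of the limit are positive, all derivatives converge as well. The transfer principle between classical and bi-free limit theorems holds in total variation exactly for the absolutely continuous limit laws, and these are characterized by their triplets. In contrast with free probability, $p=\infty$ is not allowed, even in the central limit theorem for identically distributed pairs with moments of all orders.
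\end{abstract}

\maketitle

\section{Introduction}

This paper aims to determine how strongly sums of bi-free pairs converge to their limit. It turns out that the conditions which give weak convergence in classical probability give convergence of densities in bi-free probability, no matter how singular the summands are.

Let $\PP$ be the set of Borel probability measures on the plane. Voiculescu's bi-free independence \cite{V1} leads to a convolution $\bb$ of compactly supported measures in $\PP$, which is linearized by the partial $R$-transform \cite{V2}. Its infinitely divisible laws were described by Gu, Huang and Mingo \cite{GHM} and by Huang and Wang \cite{HW}. Hasebe, Huang and Wang \cite{HHW} extended $\bb$ to all of $\PP$ and studied the measures
\begin{equation}\label{row}
\mu_n=\mu_{n1}\bb\mu_{n2}\bb\cdots\bb\mu_{nk_n}\bb\delta_{\bv_n}.
\end{equation}
Here $k_1<k_2<\cdots$, $\bv_n\in\R^2$, and the array $\{\mu_{nk}\}\subset\PP$ is \emph{infinitesimal}, that is, $\max_k\mu_{nk}(\{\|\x\|\ge\epsilon\})\to0$ for each $\epsilon>0$. Their main theorem says that $\mu_n$ converges weakly if and only if $\mu_{n1}*\cdots*\mu_{nk_n}*\delta_{\bv_n}$ does, and that the two limits have the same characteristic triplet $(\bv,\A,\tau)$. A multiplicative counterpart is treated in \cite{HH}, and an estimate of Berry--Esseen type for the central limit theorem in \cite{Ham}.

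On the real line much more than weak convergence is known. Bercovici and Voiculescu \cite{BV} discovered that densities converge in the free central limit theorem for bounded summands, and called this \emph{superconvergence}. Wang \cite{Wang} proved uniform convergence of the densities assuming only a finite variance. Bercovici, Wang and Zhong \cite{BWZ} obtained uniform convergence, away from at most one point, for identically distributed rows and every nondegenerate limit. For general rows, Bercovici, Ho, Wang and Zhong \cite{BHWZ} proved it on compact intervals where the limit density is positive. In the plane, the closest earlier results are the formula for the bi-free Gaussian density \cite{HW} and the work of Belinschi, Bercovici, Gu and Skoufranis \cite{BBGS} on subordination and atoms. We know of no earlier local limit theorem for $\bb$.

The question studied here is whether \eqref{row} superconverges. A measure is \emph{full} if it is not carried by a line, and only full limits can have a density. Suppose that $\mu_n$ converges weakly to a full law $\mu$ with triplet $(\bv,\A,\tau)$, and put
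\begin{equation}\label{theta}
\theta_j=\begin{cases}\infty&\text{if }\A_{jj}>0,\\ \tau(\{\x:\x^{(j)}\ne0\})&\text{if }\A_{jj}=0,\end{cases}\qquad j=1,2.
\end{equation}
If $\theta_1,\theta_2>1$, as is the case for all full stable laws, we show that $\mu_n$ is absolutely continuous for large $n$, and that the densities are uniformly bounded and converge in $L^p(\R^2)$ for $1\le p<\infty$. For any other full limit the same holds outside arbitrarily thin strips around at most two lines. The convergence is locally uniform near the remaining points at which one marginal density of $\mu$ is positive, and it extends to all derivatives where both are positive. If $\theta_1,\theta_2\ge1$, then $\mu_n\to\mu$ in total variation. See Theorem \ref{main}. The conditions on $\theta_j$ are best possible. Moreover, the planar analogue of the theorems of \cite{Wang} and \cite{BWZ} is false: uniform convergence can fail in the central limit theorem (Example \ref{counter}).

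The proof rests on two new facts. The first is a formula expressing the density of a full infinitely divisible law as a squared norm. The second is the inequality
\[|G_\lambda(z,w)|\le C\big(1+|G_{\lambda^{(1)}}(z)|^2\big)\big(1+|G_{\lambda^{(2)}}(w)|^2\big)\]
for the Cauchy transform of $\lambda=\nu\bb\tilde\nu$, valid when neither factor is carried by a curve $c_0+c_1s+c_2t+c_3st=0$. We apply it after cutting each row into two asymptotically equal halves. The subordination formula behind it is due to \cite{V2,BBGS}, and the use of a theorem of Heins to control subordination functions at the boundary is due to Belinschi, Bercovici and Ho \cite{BBH}.

Section 2 collects the results we quote. Densities of infinitely divisible laws are computed in Section 3, and the inequality above is proved in Section 4. Section 5 contains the main theorem. Stable laws and the central limit theorem are discussed in Section 6, and optimality in Section 7.

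\section{Preliminaries}

We write $\x=(s,t)=(\x^{(1)},\x^{(2)})$ for points of the plane, $\C^+$ for the upper half-plane, and $\Rightarrow$ for weak convergence. A measure $\mu\in\PP$ has marginals $\mu^{(1)},\mu^{(2)}$, and for $z,w\in\C\setminus\R$ we set
\[G_\mu(z,w)=\int\frac{d\mu(s,t)}{(z-s)(w-t)},\qquad G_{\mu^{(j)}}(z)=\int\frac{d\mu^{(j)}(s)}{z-s},\qquad F_{\mu^{(j)}}=\frac1{G_{\mu^{(j)}}}.\]
The Poisson integral of $\mu$ is
\[\Pi_\mu(z,w)=\frac1{2\pi^2}\Re\big[G_\mu(z,\bar w)-G_\mu(z,w)\big],\qquad z,w\in\C^+,\]
and $\Pi_\mu(x+i\epsilon,y+i\epsilon)\,dx\,dy\Rightarrow\mu$ as $\epsilon\downarrow0$. Hence, if these functions are bounded by $M$ on an open set for small $\epsilon$, then $\mu$ has a density bounded by $M$ there. If they converge locally uniformly, their limit is that density. We refer to this as \emph{Stieltjes inversion}.

For large $z,w$ in the double cone $\{|\Re z|\le|\Im z|\}$, let
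\begin{equation}\label{phi}
\phi_\mu(z,w)=\frac{F_{\mu^{(1)}}^{-1}(z)}z+\frac{F_{\mu^{(2)}}^{-1}(w)}w-1-\frac1{zwG_\mu\big(F_{\mu^{(1)}}^{-1}(z),F_{\mu^{(2)}}^{-1}(w)\big)}.
\end{equation}
The convolution $\bb$ is characterized by $\phi_{\nu\bb\tilde\nu}=\phi_\nu+\phi_{\tilde\nu}$. It is weakly continuous, and $(\nu\bb\tilde\nu)^{(j)}=\nu^{(j)}\boxplus\tilde\nu^{(j)}$; see \cite[Section 2]{HHW}.

A \emph{triplet} $(\bv,\A,\tau)$ consists of a vector $\bv\in\R^2$, a real positive semi-definite $2\times2$ matrix $\A$, and a positive measure $\tau$ on $\R^2\setminus\{\mathbf0\}$ which integrates $\min\{1,\|\x\|^2\}$. By \cite[Theorem 3.1]{HHW}, triplets correspond bijectively to $\bb$-infinitely divisible laws $\mu$ through
\begin{equation}\label{LH}
\phi_\mu(z,w)=\frac{H_1(z)}z+\frac{H_2(w)}w-2+\D(z,w),
\end{equation}
where
\begin{align*}
H_j(z)&=z+\bv^{(j)}+\frac{\A_{jj}}z+\int\left[\frac{z\x^{(j)}}{z-\x^{(j)}}-\frac{\x^{(j)}}{1+\|\x\|^2}\right]d\tau(\x),\\
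\D(z,w)&=\frac{\A_{12}}{zw}+\int\frac{st}{(z-s)(w-t)}\,d\tau(s,t).
\end{align*}
The function $H_j$ extends $F_{\mu^{(j)}}^{-1}$. We denote by $\mu^r$ the law with triplet $(r\bv,r\A,r\tau)$; it depends weakly continuously on $r\ge0$ by \cite[Proposition 2.3]{HHW}. By \cite[Theorem 7.4]{HHW}, $\mu$ is non-full if and only if
\begin{equation}\label{nonfull}
\A\mathbf u=\mathbf 0\ \text{ and }\ \langle\mathbf u,\x\rangle=0\ \ \tau\text{-a.e.}\qquad\text{for some }\mathbf u\in\R^2\setminus\{\mathbf0\}.
\end{equation}

Given an infinitesimal array, fix $L>0$, put $\bv_{nk}=\int_{\|\x\|<L}\x\,d\mu_{nk}$, and let $\mathring\mu_{nk}$ be the translate of $\mu_{nk}$ by $-\bv_{nk}$. These translates form an infinitesimal array. Define
\begin{gather*}
\sigma_{jnk}=\frac{(\x^{(j)})^2}{1+(\x^{(j)})^2}\,\mathring\mu_{nk},\qquad\gamma_{nk}=\int\frac{st\,d\mathring\mu_{nk}}{(1+s^2)(1+t^2)},\\
\mathbf w_n=\bv_n+\sum_k\left[\bv_{nk}+\int\frac{\x\,d\mathring\mu_{nk}}{1+\|\x\|^2}\right].
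\end{gather*}

\begin{thm}[{\cite[Theorem 5.5]{HHW}}]\label{HHWthm}
The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The measures $\mu_{n1}*\cdots*\mu_{nk_n}*\delta_{\bv_n}$ converge weakly in $\PP$.
\item The measures $\mu_n$ in \eqref{row} converge weakly in $\PP$.
\item $\sum_k\sigma_{jnk}\Rightarrow\sigma_j$ for $j=1,2$, $\sum_k\gamma_{nk}\to\gamma$ and $\mathbf w_n\to\bv$, for some finite measures $\sigma_j$, some $\gamma\in\R$ and some $\bv\in\R^2$.
\end{enumerate}
The two limits are then infinitely divisible for $*$ and $\bb$ respectively, with the common triplet $(\bv,\A,\tau)$ determined by
\[\sigma_j=\A_{jj}\delta_{\mathbf0}+\frac{(\x^{(j)})^2}{1+(\x^{(j)})^2}\,\tau,\qquad\gamma=\A_{12}+\int\frac{st\,d\tau}{(1+s^2)(1+t^2)}.\]
\end{thm}

The marginals of a $\bb$-infinitely divisible law are freely infinitely divisible, so the following facts apply to them.

\begin{prop}[{\cite[Section 2 and Proposition 5.1]{BWZ}}]\label{oneD}
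Let $\mu$ be $\bb$-infinitely divisible, and suppose that $\mu^{(j)}$ is not a point mass. Then $F_j=F_{\mu^{(j)}}$ extends to a continuous injection $\C^+\cup\R\to\C^+\cup\R$. Put
\[U_j=\{x\in\R:\Im F_j(x)>0\},\qquad E_j=\{x\in\R:F_j(x)=0\}.\]
\begin{enumerate}[\quad\rm(1)]
\item $F_j$ maps $U_j$ onto $\{z\in\C^+:\Im H_j(z)=0\}$, with inverse $H_j$.
\item On $\R\setminus E_j$ the measure $\mu^{(j)}$ has the density $f^{(j)}=\Im F_j/(\pi|F_j|^2)$, which tends to zero at infinity.
\item If $\theta_j>1$, then $E_j$ is empty. Otherwise $E_j$ is one point, of mass $1-\theta_j$.
\end{enumerate}
\end{prop}

In particular, $U_j$ is open and nonempty, and $\mu^{(j)}(U_j\cup E_j)=1$.

Next let $\lambda=\nu\bb\tilde\nu$. By \cite{Biane,BB} there are analytic self-maps $\omega_j,\tilde\omega_j$ of $\C^+$, asymptotic to the identity at infinity in cones, such that
\begin{equation}\label{sub}
F_{\lambda^{(j)}}(z)=F_{\nu^{(j)}}(\omega_j(z))=F_{\tilde\nu^{(j)}}(\tilde\omega_j(z))=\omega_j(z)+\tilde\omega_j(z)-z.
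\end{equation}
We extend them to the lower half-plane by reflection.

Finally, every analytic self-map of $\C^+$ other than the identity has a Denjoy--Wolff point in $\C^+\cup\R\cup\{\infty\}$. If the map has a fixed point in $\C^+$, then that point is unique and is the Denjoy--Wolff point.

\begin{thm}[{Heins \cite{Heins}; see \cite[Theorem 1.1]{BBH}}]\label{heins}
If analytic self-maps of $\C^+$ converge pointwise to a self-map other than the identity, then their Denjoy--Wolff points converge to that of the limit.
\end{thm}

\section{Densities of bi-freely infinitely divisible laws}

In this section $\mu$ is a full $\bb$-infinitely divisible law with triplet $(\bv,\A,\tau)$. Choose $\mathbf g_1,\mathbf g_2\in\R^2$ with $\langle\mathbf g_i,\mathbf g_j\rangle=\A_{ij}$. For $z,w\in\C\setminus\R$, consider the vectors
\[\xi_z=\frac s{z-s}\oplus\frac{\mathbf g_1}z,\qquad\eta_w=\frac t{w-t}\oplus\frac{\mathbf g_2}w,\qquad\zeta_{z,w}=\frac{st}{(z-s)(w-t)}\oplus\mathbf 0\]
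in the Hilbert space $L^2(\tau)\oplus\C^2$, whose inner product is linear in the first variable. Directly from the definitions,
\begin{equation}\label{gram}
\begin{gathered}
\D(z,\bar w)=\langle\xi_z,\eta_w\rangle,\\
\Im H_1(z)=(1-\|\xi_z\|^2)\Im z,\qquad\Im H_2(w)=(1-\|\eta_w\|^2)\Im w.
\end{gathered}
\end{equation}

\begin{lem}\label{nonzero}
We have $\xi_z\ne\eta_w$, and $\zeta_{z,w}+c\,\xi_z+(1-c)\eta_w\ne0$ for every $c\in\C$.
\end{lem}

\begin{proof}
The vectors $\xi_z-\eta_w$ and $\zeta_{z,w}+c\,\xi_z+(1-c)\eta_w$ are both of the form
\[\frac{c_1s+c_2t}{(z-s)(w-t)}\oplus\frac{c_1\mathbf g_1+c_2\mathbf g_2}{zw},\]
with $(c_1,c_2)=(w,-z)$ and $(c_1,c_2)=(cw,(1-c)z)$ respectively. In both cases $(c_1,c_2)\ne(0,0)$. If such a vector vanished, the real or the imaginary part of $(c_1,c_2)$ would satisfy \eqref{nonfull}.
\end{proof}

\begin{thm}\label{density}
On $U_1\times U_2$ the measure $\mu$ has a continuous and strictly positive density $f$. With $z=F_1(x)$, $w=F_2(y)$ and
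\[X=zw\big(1-\D(z,w)\big),\qquad Y=z\bar w\big(1-\D(z,\bar w)\big),\qquad c=\frac{1+\langle\zeta_{z,w},\eta_w\rangle}{1-\langle\xi_z,\eta_w\rangle},\]
it is given by
\begin{equation}\label{dens}
f(x,y)=\frac1{2\pi^2}\Re\left[\frac1Y-\frac1X\right]=f^{(1)}(x)f^{(2)}(y)\,\frac{\|\zeta_{z,w}+c\,\xi_z+(1-c)\eta_w\|^2}{|1-\D(z,w)|^2}.
\end{equation}
\end{thm}

\begin{proof}
Comparing \eqref{phi} with \eqref{LH} and using the identity theorem, we get
\[F_1(z')F_2(w')\big[1-\D(F_1(z'),F_2(w'))\big]G_\mu(z',w')=1,\qquad z',w'\in\C\setminus\R.\]
Let $(x,y)\in U_1\times U_2$, and drop the subscripts of $\xi_z,\eta_w,\zeta_{z,w}$. Proposition \ref{oneD}(1) and \eqref{gram} give $\|\xi\|=\|\eta\|=1$. Thus $q=1-\langle\xi,\eta\rangle=Y/(z\bar w)$ satisfies $2\Re q=\|\xi-\eta\|^2$, which is positive by Lemma \ref{nonzero}. So $Y\ne0$, and replacing $w$ by $\bar w$ gives $X\ne0$. Stieltjes inversion now yields the continuity of the density and the first formula in \eqref{dens}.

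For the second formula, put $\alpha=1+\langle\zeta,\eta\rangle$ and $\beta=1+\langle\zeta,\xi\rangle$. The identity
\[\frac{t^2}{|w-t|^2}=\frac1{w-\bar w}\left(\frac{\bar wt}{\bar w-t}-\frac{wt}{w-t}\right)\]
and its analogue in $z,s$ give
\[\alpha=\frac{X-Y}{2iz\,\Im w},\qquad\beta=\frac{X-\bar Y}{2iw\,\Im z},\qquad\|\zeta\|^2=1+\frac{\Re(X-Y)}{2\,\Im z\,\Im w};\]
the terms containing $\A_{12}$ cancel in each case. Let $\psi=(\zeta+\eta)+c(\xi-\eta)$. Since $cq=\alpha$ and $\langle\zeta+\eta,\xi-\eta\rangle=\beta-\alpha-\bar q$, we have
\begin{align*}
\|\psi\|^2&=\|\zeta\|^2-1+2\Re\alpha+2\Re\big[\bar c(\beta-\alpha-\bar q)\big]+2|c|^2\Re q\\
&=\|\zeta\|^2-1+2\Re(c\bar\beta).
\end{align*}
Furthermore $c\bar\beta=(X-Y)(\bar X-Y)/(4Y\,\Im z\,\Im w)$. Therefore
\[2\,\Im z\,\Im w\,\|\psi\|^2=|X|^2\Re\frac1Y-\Re X=|X|^2\,\Re\left[\frac1Y-\frac1X\right].\]
By Proposition \ref{oneD}(2) this is the second formula. Positivity follows from Lemma \ref{nonzero}.
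\end{proof}

We extend $f$ by zero to the plane. The part of $\mu$ outside $U_1\times U_2$ is carried by the lines $E_1\times\R$ and $\R\times E_2$, whose masses are given by Proposition \ref{oneD}(3). This proves the following.

\begin{cor}\label{ac}
A $\bb$-infinitely divisible law is absolutely continuous if and only if it is full and $\theta_1,\theta_2\ge1$. Otherwise it gives positive mass to some line.
\end{cor}

\section{Cauchy transforms of bi-free convolutions}

No infinite divisibility is assumed in this section. For $\nu\in\PP$ define $\kappa(\nu)\ge0$ by
\[\kappa(\nu)^2=\min_{\mathbf c\in\C^4,\ \|\mathbf c\|=1}\int\frac{|c_0+c_1s+c_2t+c_3st|^2}{(1+s^2)(1+t^2)}\,d\nu(s,t).\]
This is the least eigenvalue of a real symmetric matrix whose entries are integrals of bounded continuous functions. Hence $\kappa$ is weakly continuous. It vanishes exactly when $\nu$ is carried by the zero set of a nonzero real polynomial $c_0+c_1s+c_2t+c_3st$. By Theorem \ref{density}, it is positive for every full $\bb$-infinitely divisible law.

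For $z,w\in\C\setminus\R$, the functions
\[u_1=\frac{F_{\nu^{(1)}}(z)}{z-s}-1,\qquad u_2=\frac{F_{\nu^{(2)}}(w)}{w-t}-1\]
have mean zero in $L^2(\nu)$, and
\begin{equation}\label{norm}
1+\|u_1\|^2=\frac{\Im F_{\nu^{(1)}}(z)}{\Im z},\qquad1+\|u_2\|^2=\frac{\Im F_{\nu^{(2)}}(w)}{\Im w}.
\end{equation}
We put
\[\rho_\nu(z,w)=\langle u_1,\bar u_2\rangle=F_{\nu^{(1)}}(z)F_{\nu^{(2)}}(w)G_\nu(z,w)-1.\]
This function also occurs in the bi-Boolean theory of \cite{GS}. The next lemma quantifies the strictness of the Cauchy--Schwarz inequality for it.

\begin{lem}\label{angle}
We have $\dist(u_1,\C\bar u_2)\ge\kappa(\nu)|F_{\nu^{(1)}}(z)|/(1+|z|^2)$, and likewise with the two coordinates exchanged.
\end{lem}

\begin{proof}
Write $F=F_{\nu^{(1)}}(z)$. For any $r\in\C$,
\[u_1-r\bar u_2=\frac{N(s,t)}{(z-s)(\bar w-t)},\qquad N(s,t)=c_0+c_1s+c_2t+c_3st,\]
and the polynomial $N$ satisfies $N(z,t)=F\cdot(\bar w-t)$. Thus $c_0+c_1z=F\bar w$ and $c_2+c_3z=-F$, whence $|F|^2(1+|w|^2)\le(1+|z|^2)\|\mathbf c\|^2$. Using $|z-s|^2\le(1+|z|^2)(1+s^2)$ and its analogue in $w,t$, we obtain
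\[\|u_1-r\bar u_2\|^2\ge\frac{\kappa(\nu)^2\|\mathbf c\|^2}{(1+|z|^2)(1+|w|^2)}\ge\frac{\kappa(\nu)^2|F|^2}{(1+|z|^2)^2}.\qedhere\]
\end{proof}

Now let $\lambda=\nu\bb\tilde\nu$ and $z,w\in\C\setminus\R$. In this section we abbreviate $F_1=F_{\lambda^{(1)}}(z)$ and $F_2=F_{\lambda^{(2)}}(w)$. Let $\rho$ and $a_j$ be the values of $\rho_\nu$ and $\|u_j\|$ at the point $(\omega_1(z),\omega_2(w))$. Define $\tilde\rho$ and $\tilde a_j$ in the same way from $\tilde\nu$ and $(\tilde\omega_1(z),\tilde\omega_2(w))$. The first assertion below is a rewriting of the subordination formula of \cite{V2,BBGS}, and the second is a familiar consequence of \eqref{sub}.

\begin{lem}\label{formula}
We have
\begin{equation}\label{key}
(1-\rho\tilde\rho)F_1F_2\,G_\lambda(z,w)=(1+\rho)(1+\tilde\rho).
\end{equation}
Moreover $(1+a_j^2)^{-1}+(1+\tilde a_j^2)^{-1}>1$, or equivalently $a_j\tilde a_j<1$.
\end{lem}

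\begin{proof}
Evaluate $\phi_\lambda=\phi_\nu+\phi_{\tilde\nu}$ at $(F_1,F_2)$, for large $z,w$ in a narrow double cone about the imaginary axis. By \eqref{phi} and \eqref{sub} the result is
\[\frac1{F_1F_2G_\lambda(z,w)}=\frac1{1+\rho}+\frac1{1+\tilde\rho}-1.\]
So \eqref{key} holds on an open subset of each of the four components of $(\C\setminus\R)^2$, and hence everywhere. By \eqref{norm} and \eqref{sub}, the sum in the second assertion equals $1+\Im z/\Im F_1$ for $j=1$ and $1+\Im w/\Im F_2$ for $j=2$.
\end{proof}

\begin{thm}\label{bound}
Suppose that $\kappa(\nu),\kappa(\tilde\nu)\ge\kappa>0$. Let $R\ge1$ be such that each marginal of $\nu$ and of $\tilde\nu$ gives mass at most $1/8$ to $\R\setminus[-R,R]$, and put
\[d_j=\frac{\kappa|F_j|}{8R^2(1+|F_j|^2)}.\]
Then, for all $z,w\in\C\setminus\R$,
\begin{equation}\label{gap}
1-|\rho\tilde\rho|\ge\frac{d_1d_2}2,\qquad|\rho|,|\tilde\rho|\le\frac1{d_1d_2},
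\end{equation}
and
\begin{equation}\label{Gbound}
|G_\lambda(z,w)|\le\frac{512R^4}{\kappa^2}\big(1+|G_{\lambda^{(1)}}(z)|^2\big)\big(1+|G_{\lambda^{(2)}}(w)|^2\big).
\end{equation}
\end{thm}

\begin{proof}
Put $b_j=\min\{a_j,\tilde a_j\}$, so that $b_j<1$. Suppose that $b_1=a_1$; the other case is symmetric. Write $\omega=\omega_1(z)$. The function $F_1/(\omega-s)$ has mean $1$ and squared norm $1+a_1^2\le2$ in $L^2(\nu)$. Its integral over $\{|s|>R\}$ therefore has modulus at most $1/2$, so its modulus is at least $1/2$ at some $s\in[-R,R]$. We have shown that
\begin{equation}\label{omegabound}
a_1\le1\quad\text{implies}\quad|\omega_1(z)|\le R+2|F_1|.
\end{equation}
In particular $1+|\omega|^2\le8R^2(1+|F_1|^2)$. Lemma \ref{angle} now gives $b_1\ge d_1$ and $|\rho|^2\le a_2^2(a_1^2-d_1^2)$. Since $|\tilde\rho|\le\tilde a_1\tilde a_2$ and $a_j\tilde a_j<1$, we get
\[1-|\rho\tilde\rho|^2\ge d_1^2/b_1^2.\]
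The same argument in the second coordinate gives $b_2\ge d_2$ and $1-|\rho\tilde\rho|^2\ge d_2^2/b_2^2$. Take the geometric mean of the two estimates, and note that $\max\{a_j,\tilde a_j\}\le1/b_j$. This yields
\[1-|\rho\tilde\rho|\ge\frac{d_1d_2}{2b_1b_2},\qquad|\rho|,|\tilde\rho|\le\frac1{b_1b_2},\]
and \eqref{gap} follows. Also
\[|(1+\rho)(1+\tilde\rho)|\le2+|\rho|+|\tilde\rho|\le\frac4{b_1b_2}.\]
The factors $b_1b_2$ cancel in \eqref{key}, leaving $|F_1F_2G_\lambda|\le8/(d_1d_2)$. This is \eqref{Gbound}.
\end{proof}

It remains to bound the marginal transforms. The following is a version for sequences of a theorem of Belinschi \cite{Bel}.

\begin{lem}\label{zeros}
Let $\lambda_n=\nu_n\bb\tilde\nu_n$, where $\nu_n\Rightarrow\nu$ and $\tilde\nu_n\Rightarrow\tilde\nu$, and suppose that neither $\nu^{(j)}$ nor $\tilde\nu^{(j)}$ is a point mass. If $z_n\in\C^+$ and $F_{\lambda_n^{(j)}}(z_n)\to0$, then a subsequence of $z_n$ converges to $\alpha+\tilde\alpha$ for some real $\alpha,\tilde\alpha$ with $\nu^{(j)}(\{\alpha\})+\tilde\nu^{(j)}(\{\tilde\alpha\})\ge1$.
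\end{lem}

\begin{proof}
Let $F_n,\omega_n,\tilde\omega_n,a_n,\tilde a_n$ be the quantities of index $j$ attached to $\lambda_n$ at $z_n$. Pass to a subsequence along which $\omega_n\to\alpha$ and $\tilde\omega_n\to\tilde\alpha$ in the Riemann sphere, $(1+a_n^2)^{-1}\to m$ and $(1+\tilde a_n^2)^{-1}\to\tilde m$. Lemma \ref{formula} gives $m+\tilde m\ge1$. For any closed neighborhood $B$ of $\alpha$ in the sphere, the Cauchy--Schwarz inequality on $B\cap\R$ gives
\[1=\left|\int\frac{F_n}{\omega_n-s}\,d\nu_n^{(j)}(s)\right|\le o(1)+\sqrt{(1+a_n^2)\,\nu_n^{(j)}(B\cap\R)}.\]
Thus $m\le\nu^{(j)}(B\cap\R)$ by the portmanteau theorem. Shrinking $B$ gives $m\le\nu^{(j)}(\{\alpha\}\cap\R)$, and similarly $\tilde m\le\tilde\nu^{(j)}(\{\tilde\alpha\}\cap\R)$. Both masses are less than one, so both are positive, and $\alpha,\tilde\alpha$ are real. Finally $z_n=\omega_n+\tilde\omega_n-F_n\to\alpha+\tilde\alpha$.
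\end{proof}

Applied to constant sequences, this lemma and \eqref{Gbound} give a regularity result.

\begin{cor}
Suppose that $\kappa(\nu),\kappa(\tilde\nu)>0$ and that $\nu^{(j)}(\{\alpha\})+\tilde\nu^{(j)}(\{\tilde\alpha\})<1$ for all $\alpha,\tilde\alpha\in\R$ and $j=1,2$. Then $\nu\bb\tilde\nu$ is absolutely continuous with a bounded density.
\end{cor}

\section{Superconvergence and the transfer principle}

We return to the measures \eqref{row}. The first step reduces a row to two factors, by a standard balancing of signs in Hilbert space.

\begin{lem}\label{split}
If $\mu_n\Rightarrow\mu$, then $\mu_n=\nu_n\bb\tilde\nu_n$ for some $\nu_n,\tilde\nu_n\in\PP$ which both converge weakly to $\mu^{1/2}$.
\end{lem}

\begin{proof}
Put $m_{nk}=\sigma_{1nk}(\R^2)+\sigma_{2nk}(\R^2)$. The sums $\sum_km_{nk}$ are bounded by Theorem \ref{HHWthm}, and $\max_km_{nk}\to0$ by infinitesimality. Hence $\sum_km_{nk}^2\to0$. Let $g_1=1$, and let $g_2,g_3,\dots$ be dense in the unit ball of the real space $C_0(\R^2)$. The vector
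\[X_{nk}=\Big(\gamma_{nk},\ \big(2^{-i}\textstyle\int g_i\,d\sigma_{jnk}\big)_{i\ge1,\,j=1,2}\Big)\in\ell^2\]
has norm at most $m_{nk}$. Choose signs $\epsilon_{n1},\epsilon_{n2},\dots$ successively, so that $\epsilon_{nk}X_{nk}$ has nonpositive inner product with $\sum_{l<k}\epsilon_{nl}X_{nl}$. Then
\[\Big\|\sum_k\epsilon_{nk}X_{nk}\Big\|^2\le\sum_km_{nk}^2\to0.\]
Summed over the indices of either sign, the numbers $\gamma_{nk}$ therefore converge to $\gamma/2$. The corresponding sums of the $\sigma_{jnk}$ converge to $\sigma_j/2$ vaguely and in total mass, hence weakly.

Form two infinitesimal arrays by keeping the entries of one sign and replacing the others by $\delta_{\mathbf0}$. For each array choose the translation so that its vector in Theorem \ref{HHWthm}(3) is $\mathbf w_n/2$. The two translations add up to $\bv_n$, so the row convolutions $\nu_n,\tilde\nu_n$ satisfy $\nu_n\bb\tilde\nu_n=\mu_n$. Both converge to $\mu^{1/2}$ by Theorem \ref{HHWthm}.
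\end{proof}

Assume now that $\mu_n\Rightarrow\mu$ with $\mu$ full, and fix any decomposition as in Lemma \ref{split}. The law $\nu=\mu^{1/2}$ is full by \eqref{nonfull}, so $\kappa(\nu)>0$. By the continuity of $\kappa$ and tightness, Theorem \ref{bound} applies to $(\nu_n,\tilde\nu_n)$ for all large $n$, with the same $\kappa$ and $R$.

Write $F_{jn}=F_{\mu_n^{(j)}}$, and let $\omega_{jn},\tilde\omega_{jn}$ be the subordination functions of $\nu_n\bb\tilde\nu_n$. The symbols $F_j,U_j,E_j$ refer to $\mu$, as in Proposition \ref{oneD}. For $\mu=\nu\bb\nu$ the two subordination functions coincide, and by \eqref{sub} they equal
\[\omega_j(z)=\tfrac12\big(z+F_j(z)\big),\]
which is continuous on $\C^+\cup\R$. The next two lemmas apply equally along subsequences.

\begin{lem}\label{omega}
Let $x\in\R$ and $j\in\{1,2\}$.
\begin{enumerate}[\quad\rm(1)]
\item If $z_n\in\C^+$ and $z_n\to x$, then $\omega_{jn}(z_n)$ and $\tilde\omega_{jn}(z_n)$ tend to $\omega_j(x)$, and $F_{jn}(z_n)\to F_j(x)$.
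\item If $x\in U_j$, there is a disc $V$ centered at $x$ with the following property. The functions $\omega_j$ and, for large $n$, $\omega_{jn}$ and $\tilde\omega_{jn}$ extend analytically from $V\cap\C^+$ to $V$. The extensions take values in a fixed compact subset of $\C^+$, and $\omega_{jn},\tilde\omega_{jn}\to\omega_j$ uniformly on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h(\zeta)=F_{\nu^{(j)}}(\zeta)-\zeta$, and define $h_n,\tilde h_n$ likewise from $\nu_n,\tilde\nu_n$. For large $n$ these are self-maps of $\C^+$, and $h_n,\tilde h_n\to h$ locally uniformly. The map $h$ is not an automorphism of $\C^+$. Otherwise $G_{\nu^{(j)}}$ would be a real rational function, whereas $\nu^{(j)}$ has a nonzero absolutely continuous part. By \eqref{sub}, for $z\in\C^+$ the point $\omega_{jn}(z)$ is the fixed point in $\C^+$ of
\[\Phi_n(z,\cdot):\zeta\mapsto z+\tilde h_n\big(z+h_n(\zeta)\big).\]
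Similarly, $\omega_j(z)$ is the fixed point of $\Phi(z,\cdot):\zeta\mapsto z+h(z+h(\zeta))$.

(1) The map $\Phi(x,\cdot)$ is not an automorphism, and it is the pointwise limit of both $\Phi_n(z_n,\cdot)$ and $\Phi(z_n,\cdot)$. By Theorem \ref{heins}, $\omega_{jn}(z_n)$ and $\omega_j(z_n)$ have the same limit, which is $\omega_j(x)$. The same holds for $\tilde\omega_{jn}$ by symmetry, and then \eqref{sub} gives the limit of $F_{jn}(z_n)$.

(2) Now $\zeta_0=\omega_j(x)$ lies in $\C^+$ and satisfies $x+h(\zeta_0)=\zeta_0$. The Schwarz lemma gives $|h'(\zeta_0)|<1$, and so $|\partial_\zeta\Phi(x,\zeta_0)|<1$. Near $(x,\zeta_0)$ in $\C^2$ the maps $\Phi_n$ are analytic and converge uniformly to $\Phi$. Hence there are a closed disc $B\subset\C^+$ about $\zeta_0$ and a disc $V$ about $x$ such that $\Phi(z,\cdot)$ and $\Phi_n(z,\cdot)$ are contractions of $B$ with a common ratio less than one, for $z\in V$ and large $n$. Their fixed points are analytic in $z$ and converge uniformly on $V$. For $z\in V\cap\C^+$ they equal $\omega_j(z)$ and $\omega_{jn}(z)$ by uniqueness. The argument for $\tilde\omega_{jn}$ is symmetric.
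\end{proof}

\begin{lem}\label{edge}
Let $x\notin E_1$ and $y\notin U_2\cup E_2$. Suppose that for large $n$ the distance from $\omega_1(x)$ to the supports of $\nu_n^{(1)}$ and $\tilde\nu_n^{(1)}$ is bounded below by a positive constant; this is automatic if $x\in U_1$. Then for each $\epsilon>0$ there is a neighborhood of $(x,y)$ on which $\mu$, and $\mu_n$ for all large $n$, have densities bounded by $\epsilon$.
\end{lem}

\begin{proof}
By Stieltjes inversion and weak convergence, it suffices to show that $\Pi_{\mu_n}(z_n,w_n)\to0$ along any subsequence, whenever $z_n\to x$ and $w_n\to y$ from $\C^+$. By Lemma \ref{omega}(1), $F_{1n}(z_n)\to F_1(x)\ne0$, while $F_{2n}(w_n)$ and $F_{2n}(\bar w_n)$ both tend to the nonzero real number $F_2(y)$. Let $\rho_n^+,\tilde\rho_n^+$ be the quantities in \eqref{key} at $(z_n,w_n)$, and $\rho_n^-,\tilde\rho_n^-$ those at $(z_n,\bar w_n)$. By \eqref{gap} they are bounded, and $1-\rho_n^\pm\tilde\rho_n^\pm$ is bounded away from zero.

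Put $z_n'=\omega_{1n}(z_n)$ and $w_n'=\omega_{2n}(w_n)$. The hypothesis on the supports gives
\[\big|G_{\nu_n}(z_n',w_n')-G_{\nu_n}(z_n',\overline{w_n'})\big|\le C\int\frac{\Im w_n'\,d\nu_n^{(2)}(t)}{|w_n'-t|^2}=C\left|\Im\frac1{F_{2n}(w_n)}\right|\to0.\]
By the definition of $\rho_{\nu_n}$ it follows that $\rho_n^+-\rho_n^-\to0$. In the same way $\tilde\rho_n^+-\tilde\rho_n^-\to0$. Now \eqref{key} shows that $G_{\mu_n}(z_n,w_n)-G_{\mu_n}(z_n,\bar w_n)\to0$.
\end{proof}

We can now prove the main theorem. For $\delta>0$ put
\[W_j^\delta=\{x\in\R:|x-e|>\delta\text{ for all }e\in E_j\},\qquad S_\delta=W_1^\delta\times W_2^\delta.\]
Thus $S_\delta=\R^2$ when $\theta_1,\theta_2>1$.

\begin{thm}\label{main}
Let $\{\mu_{nk}\}$ be an infinitesimal array which satisfies one of the equivalent conditions of Theorem \ref{HHWthm}, and suppose that the limit $\mu$ of \eqref{row} is full. Let $f$ be given by \eqref{dens}, and let $f_n$ be the density of the absolutely continuous part of $\mu_n$. The following hold for every $\delta>0$.
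\begin{enumerate}[\quad\rm(1)]
\item There is an $N$ such that $\mu_n$ is absolutely continuous on $S_\delta$ for $n\ge N$, and $\sup_{n\ge N}\|f_n\|_{L^\infty(S_\delta)}<\infty$.
\item Each point of $U_1\times U_2$ has a neighborhood in $\C^2$ to which $f$, and $f_n$ for large $n$, extend analytically, and on which $f_n\to f$ uniformly. In particular, all derivatives converge uniformly on compact subsets of $U_1\times U_2$.
\item $\|f_n-f\|_{L^p(S_\delta)}\to0$ for every $1\le p<\infty$.
\item If $\theta_1,\theta_2\ge1$, then $\mu_n\to\mu$ in total variation.
\item $\|f_n-f\|_{L^\infty(K)}\to0$ for every compact subset $K$ of $S_\delta$ which is contained in $(U_1\times\R)\cup(\R\times U_2)$.
\item For $j=1,2$, the density of $\mu_n^{(j)}$ converges to $f^{(j)}$ in $L^\infty(W_j^\delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We claim that there are $N$ and $c>0$ such that
\begin{equation}\label{Flow}
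|F_{jn}(z)|\ge c\qquad\text{for }n\ge N,\ z\in\C^+,\ \Re z\in W_j^\delta.
\end{equation}
If not, then $F_{jn}(z_n)\to0$ along a subsequence, with $\Re z_n\in W_j^\delta$. By Lemma \ref{zeros} we may assume that $z_n$ tends to a real point $x$, which lies in the closure of $W_j^\delta$. Lemma \ref{omega}(1) then gives $x\in E_j$, a contradiction. By \eqref{Flow} and \eqref{Gbound}, $\Pi_{\mu_n}(z,w)$ is bounded uniformly for large $n$ and $(\Re z,\Re w)\in S_\delta$. Stieltjes inversion proves (1). By weak convergence, $f$ is bounded on $S_\delta$ too.

(2) Let $(x,y)\in U_1\times U_2$, and take discs $V_1\ni x$ and $V_2\ni y$ as in Lemma \ref{omega}(2). By reflection, the subordination functions also extend analytically from the lower halves of these discs. Moreover $\rho_{\nu_n},\rho_{\tilde\nu_n}\to\rho_\nu$ locally uniformly on $(\C\setminus\R)^2$. Fix one of the four components of $(V_1\setminus\R)\times(V_2\setminus\R)$. The functions $\rho,\tilde\rho,F_{1n},F_{2n}$ in \eqref{key} for $\mu_n$ then extend analytically from this component to $V_1\times V_2$, and they converge uniformly to the corresponding functions for $\mu=\nu\bb\nu$.

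For the limit functions, $F_1F_2\ne0$ at $(x,y)$, and hence $|\rho\tilde\rho|<1$ there by \eqref{gap} and continuity. After shrinking the discs we may therefore solve \eqref{key} for $G_{\mu_n}$, for all large $n$. This produces four analytic continuations $G_n^{\pm\pm}$ of $G_{\mu_n}$ to $V_1\times V_2$, which converge uniformly to the continuations of $G_\mu$. By Stieltjes inversion, $\mu_n$ is absolutely continuous near $(x,y)$ with density
\[\frac1{4\pi^2}\big(G_n^{+-}+G_n^{-+}-G_n^{++}-G_n^{--}\big),\]
and the same formula holds for $\mu$. This proves (2).

(3) and (4). Let $S=S_\delta$ in case (3), and $S=\R^2$ in case (4). By Proposition \ref{oneD}, $\mu(\partial S)=0$ and $\mu(S\setminus(U_1\times U_2))=0$. For a compact set $K\subset S\cap(U_1\times U_2)$ and large $n$,
\[|\mu_n-\mu|(S)\le2\int_K|f_n-f|+|\mu_n(S)-\mu(S)|+2\mu(S\setminus K).\]
The first two terms tend to zero, by (2) and weak convergence. The last is made arbitrarily small by the choice of $K$. This proves (4) and the case $p=1$ of (3). The other values of $p$ follow from the bound in (1).

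(5) Fix $\epsilon>0$. Each point of $K$ either lies in $U_1\times U_2$ or satisfies the hypothesis of Lemma \ref{edge}, possibly with the coordinates exchanged. In both cases it has a neighborhood on which $|f_n-f|\le\epsilon$ almost everywhere for large $n$. Finitely many of these neighborhoods cover $K$.

(6) Put $G_{jn}=1/F_{jn}$. By Stieltjes inversion on the line, it suffices to show that
\[-\tfrac1\pi\Im G_{jn}(z_n)-f^{(j)}(\Re z_n)\to0\]
along any subsequence, whenever $\Re z_n\in W_j^\delta$ and $\Im z_n\downarrow0$. If $z_n$ converges, this follows from Lemma \ref{omega}(1). So let $z_n\to\infty$. Then $f^{(j)}(\Re z_n)\to0$, and we suppose for a contradiction that $\Im G_{jn}(z_n)$ is bounded away from zero. By \eqref{Flow}, $F_{jn}(z_n)$ stays in a compact subset of $\C^+$. Passing to a subsequence and exchanging the two factors if needed, we may assume that $a_j\le1$ at $z_n$. Then \eqref{omegabound} and \eqref{norm} show that $\omega_{jn}(z_n)$ also stays in a compact subset of $\C^+$. Consequently $\tilde\omega_{jn}(z_n)=z_n+h_n(\omega_{jn}(z_n))$ tends to infinity with imaginary part bounded below. By tightness,
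\[G_{jn}(z_n)=G_{\tilde\nu_n^{(j)}}(\tilde\omega_{jn}(z_n))\to0,\]
which is the desired contradiction.
\end{proof}

Theorems \ref{HHWthm} and \ref{main}, together with Corollary \ref{ac}, give the transfer principle in its stronger form.

\begin{cor}\label{transfer}
Let $\mu$ be an absolutely continuous $\bb$-infinitely divisible law, and let $\mu_*$ be the $*$-infinitely divisible law with the same triplet. For every infinitesimal array and all vectors $\bv_n$, the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\mu_{n1}*\cdots*\mu_{nk_n}*\delta_{\bv_n}\Rightarrow\mu_*$.
\item $\mu_{n1}\bb\cdots\bb\mu_{nk_n}\bb\delta_{\bv_n}\to\mu$ in total variation.
\end{enumerate}
If $\theta_1,\theta_2>1$, they are also equivalent to:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{2}
\item The measures in {\rm(2)} are eventually absolutely continuous, and their densities converge to that of $\mu$ in $L^p(\R^2)$ for all $1\le p<\infty$.
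\end{enumerate}
\end{cor}

\begin{remark}
Theorem \ref{main}(6) also has content on the line. For product measures $\rho=0$, so \eqref{key} shows that $\bb$ acts on them as $\boxplus$ in each coordinate. Given an infinitesimal array on $\R$ whose free row convolutions have a nondegenerate limit, apply (6) to the tensor squares of its entries. It follows that the densities converge uniformly outside any neighborhood of the possible zero of the limiting $F$-transform. This was proved in \cite{BWZ} for identically distributed rows, and in \cite{BHWZ} for general rows on compact intervals where the limit density is positive.
\end{remark}

\section{Stable laws and the central limit theorem}

Let $D_r\varrho$ be the image of $\varrho\in\PP$ under $\x\mapsto r\x$. By \eqref{phi}, $\phi_{D_r\varrho}(z,w)=\phi_\varrho(z/r,w/r)$ for $r>0$.

\begin{cor}\label{stable}
Suppose that $(D_{1/b_n}\varrho^{*n})*\delta_{\bv_n}$ converges weakly to a full $*$-stable law. Then $(D_{1/b_n}\varrho^{\bb n})\bb\delta_{\bv_n}$ has a density $f_n$ for large $n$. These densities are eventually uniformly bounded, and they converge in $L^p(\R^2)$, $1\le p<\infty$, to the density $f$ of the bi-free stable law with the same triplet.

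If $\varrho$ is full, centered and compactly supported, $b_n=\sqrt n$ and $\bv_n=\mathbf0$, then the convergence also holds in $L^\infty(\R^2)$.
\end{cor}

\begin{proof}
Since $b_n\to\infty$, the array $\mu_{nk}=D_{1/b_n}\varrho$, $k\le n$, is infinitesimal. The bi-free limit $\mu$ is full by \cite[Theorem 7.7]{HHW}. Either it is Gaussian with $\A$ invertible, or $\A=0$ and $\tau$ is homogeneous under dilations, of negative degree \cite[Theorem 6.2]{HHW}. In the second case $\tau(\{\x^{(j)}\ne0\})$ is positive by \eqref{nonfull}, and hence infinite. Thus $\theta_1=\theta_2=\infty$, and Theorem \ref{main} applies with $S_\delta=\R^2$.

For the last assertion, let $\nu_n$ and $\tilde\nu_n$ be the convolutions of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ entries of the $n$th row. Both converge to $\mu^{1/2}$ by Theorem \ref{HHWthm}. Let $\sigma^2=\A_{11}$. By \cite{BV}, the supports of the normalized free convolution powers of a compactly supported centered law eventually lie in any neighborhood of the support of the limiting semicircle law. So the measures $\mu_n$ are carried by a fixed compact set, and the supports of $\nu_n^{(1)}$ and $\tilde\nu_n^{(1)}$ eventually lie in any neighborhood of $[-\sqrt2\sigma,\sqrt2\sigma]$.

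If $x\notin U_1$, then $z=F_1(x)$ is real, $|z|\ge\sigma$ and $x=z+\sigma^2/z$. Therefore
\[|\omega_1(x)|=\left|z+\frac{\sigma^2}{2z}\right|\ge\frac32\sigma>\sqrt2\sigma.\]
Hence Lemma \ref{edge} applies at every point $(x,y)$ with $y\notin U_2$. Theorem \ref{main}(5) covers the points with $y\in U_2$, and compactness finishes the proof.
\end{proof}

On the line, a finite variance is enough for uniform convergence \cite{Wang}. In the plane, moments of all orders are not enough.

\begin{exam}\label{counter}
Let $Z$ be a standard normal variable, let $\tau$ be the law of $(Z,Z)$, and let $\varrho$ be the $\bb$-infinitely divisible law with triplet $(\mathbf0,I,\tau)$. It is full, and its marginals are symmetric with variance $2$. They have moments of all orders because their L\'evy measures do \cite{BG}. So the first part of Corollary \ref{stable} applies to $\mu_n=D_{1/\sqrt n}\varrho^{\bb n}$, and the limit is carried by $[-2\sqrt2,2\sqrt2]^2$. We claim that there are points $x_n\to11/3$ such that $f_n$ is continuous near $(x_n,x_n)$ and
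\[f_n(x_n,x_n)\to\frac7{16\pi^2}.\]
Since $11/3>2\sqrt2$, it follows that $\liminf_n\|f_n-f\|_\infty\ge7/(16\pi^2)$.

The law $\mu_n$ has triplet $(\mathbf0,I,nD_{1/\sqrt n}\tau)$. With $g(r)=r^2e^{-r^2/2}/\sqrt{2\pi}$, its functions in \eqref{LH} are
\[H_1(z)=H_2(z)=z+\frac1z+\int_\R\frac{g(r)\,dr}{z-r/\sqrt n},\qquad\D(z,w)=\int_\R\frac{g(r)\,dr}{(z-r/\sqrt n)(w-r/\sqrt n)}.\]
Along the ray $z=3+iy$, $y>0$, the quantity $\|\xi_z\|^2=|z|^{-2}+\D(z,\bar z)$ decreases from $\infty$ to $0$. Let $z_n$ be the point where it equals $1$. By \eqref{gram} and Proposition \ref{oneD}(1), $x_n=H_1(z_n)$ is real, and Theorem \ref{density} applies to $\mu_n$ at $(x_n,x_n)$ with $z=w=z_n$.

For $m=1,2$ we have, uniformly on the ray,
\[\int_\R\frac{g(r)\,dr}{(z-r/\sqrt n)^m}-\frac1{z^m}\to0.\]
To see this, move the contour to $\R-i$, along which $g$ still has integral $1$. Where $|\Re r|\le\sqrt n$ we have $|z-r/\sqrt n|\ge2$, so $(z-r/\sqrt n)^{-m}-z^{-m}=O(|r|/\sqrt n)$. On the rest of the contour $|z-r/\sqrt n|\ge n^{-1/2}$, and the integral of $|g|$ is exponentially small.

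Thus $x_n-z_n-2/z_n\to0$ and $\D(z_n,z_n)-z_n^{-2}\to0$. Since $\Im(z_n+2/z_n)\ge\frac79\Im z_n$, we get $z_n\to3$ and $x_n\to11/3$. In \eqref{dens} we have $Y=|z_n|^2(1-\D(z_n,\bar z_n))=1$ and $X\to8$. The claim follows.
\end{exam}

\section{Optimality}

Call a sequence \emph{admissible} for $\mu$ if it is of the form \eqref{row}, for an infinitesimal array, and converges weakly to $\mu$. Parts (1) and (2) below show that the conditions on $\theta_j$ in Theorem \ref{main} cannot be weakened. Part (3) shows that the failure of uniform convergence is not particular to the Gaussian limit.

\begin{thm}\label{sharp}
Let $\mu$ be $\bb$-infinitely divisible.
\begin{enumerate}[\quad\rm(1)]
\item All admissible sequences converge in total variation if and only if $\mu$ is full and $\theta_1,\theta_2\ge1$.
\item All admissible sequences are eventually absolutely continuous if and only if $\mu$ is full and $\theta_1,\theta_2>1$.
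\item If $\mu$ is full, $x_0\notin\supp\mu^{(1)}$ and $y_0\notin\supp\mu^{(2)}$, then there is an admissible sequence whose densities do not converge to $f$ in $L^\infty$ on any neighborhood of $(x_0,y_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency in (1) and (2) is contained in Theorem \ref{main}. For infinitely divisible $\chi$, the sequences $\mu\bb\chi^{1/n}$ and $\mu^{1-1/n}$ are admissible. Indeed, their $n$th terms are the $n$th convolution powers of $\mu^{1/n}\bb\chi^{1/n^2}$ and $\mu^{(n-1)/n^2}$, which tend to $\delta_{\mathbf0}$.

If the condition in (1) fails, then $\mu(\ell)>0$ for some line $\ell$, by Corollary \ref{ac}. Take $\chi=\delta_{\mathbf u}$ with $\mathbf u$ transversal to $\ell$. The translates $\mu\bb\chi^{1/n}$ give $\ell$ the masses $\mu(\ell-\mathbf u/n)$. These tend to zero, because the lines $\ell-\mathbf u/n$ are disjoint. So there is no convergence in total variation. If the condition in (2) fails, then no $\mu^{1-1/n}$ is absolutely continuous, again by Corollary \ref{ac}.

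For (3), note that $G_{\mu^{(1)}}$ is analytic near $x_0$, and is nonzero at $x_0$ because $F_1(x_0)$ is finite. Hence $F_1$ is analytic near $x_0$ and real on the real axis there, with $z_0=F_1(x_0)\ne0$ and $F_1'(x_0)>0$. Its inverse $H_1$ is therefore analytic near $z_0$ and real on the real axis there. By Stieltjes inversion, $\tau$ vanishes on a strip about the line $s=z_0$. So $\xi_z$ is norm continuous near $z_0$, and \eqref{gram} gives
\[m_1:=1-\|\xi_{z_0}\|^2=H_1'(z_0)>0.\]
Define $w_0=F_2(y_0)$ and $m_2=1-\|\eta_{w_0}\|^2>0$ in the same way. The proof of Lemma \ref{nonzero} shows that $\xi_{z_0}\ne\eta_{w_0}$. The real number $\D_0=\langle\xi_{z_0},\eta_{w_0}\rangle$ thus satisfies
\begin{equation}\label{D0}
1-\D_0=\tfrac12(m_1+m_2)+\tfrac12\|\xi_{z_0}-\eta_{w_0}\|^2>\sqrt{m_1m_2}.
\end{equation}

Let $\chi$ have triplet $(\mathbf0,0,\delta_{(z_0,w_0)})$. Then $\mu_n=\mu\bb\chi^{1/n}$ is full and infinitely divisible. Choose $r_n,r_n'>0$ so that $z_n=z_0+ir_n$ and $w_n=w_0+ir_n'$ satisfy
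\[\|\xi_{z_n}\|^2+\frac{z_0^2}{nr_n^2}=1,\qquad\|\eta_{w_n}\|^2+\frac{w_0^2}{nr_n'^2}=1.\]
This is possible because the left-hand sides decrease from $\infty$ to $0$. As $\|\xi_{z_n}\|\le\|\xi_{z_0}\|$, we have $r_n\to0$, and then $z_0^2/(nr_n^2)\to m_1$. Likewise $w_0^2/(nr_n'^2)\to m_2$.

By \eqref{gram} and Proposition \ref{oneD}(1) applied to $\mu_n$, there is a real point $(x_n,y_n)$ with $F_{1n}(x_n)=z_n$ and $F_{2n}(y_n)=w_n$. It satisfies $x_n=H_1(z_n)+O(1/(nr_n))\to x_0$, and similarly $y_n\to y_0$. The function $\D$ of $\mu_n$ is that of $\mu$ plus $z_0w_0/(n(z-z_0)(w-w_0))$. Its values at $(z_n,w_n)$ and $(z_n,\bar w_n)$ therefore tend to $\D_0-m$ and $\D_0+m$, where $m=\operatorname{sgn}(z_0w_0)\sqrt{m_1m_2}$. Now \eqref{dens} and \eqref{D0} give
\[f_n(x_n,y_n)\to\frac{\sqrt{m_1m_2}}{\pi^2|z_0w_0|\big((1-\D_0)^2-m_1m_2\big)}>0.\]
Since $f_n$ is continuous near $(x_n,y_n)$ and $f$ vanishes near $(x_0,y_0)$, this proves (3).
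\end{proof}

Theorems \ref{main}(5) and \ref{sharp}(3) decide whether uniform convergence holds for all arrays near each point $(x,y)$ with $x\notin\partial U_1\cup E_1$ and $y\notin\partial U_2\cup E_2$. We have not settled this at all of the remaining points.

\end{document}
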